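\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\din}{\mathrm{d}^-}
\newcommand{\dout}{\mathrm{d}^+}
\newcommand{\w}{\mathrm{w}}
\newcommand{\wout}{\mathrm{w}^+}
\newcommand{\wmax}{\mathrm{w}_{\max}}

\title{Leapfrogging, Heavy Cycles and Cycle Decompositions in Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
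\maketitle

\begin{abstract}
Bollob\'as and Scott conjectured in 1996 that the edges of an Eulerian digraph on $n$ vertices can be partitioned into $O(n)$ cycles. Knierim, Larcher, Martinsson and Noever proved that $O(n\log\Delta)$ cycles suffice, where $\Delta$ is the maximum degree.

We give a short proof of their theorem. One application of the Local Lemma places the vertices on a circle, and a group of tokens leapfrogging around the circle then traces out a heavy cycle. The same idea recovers their bound of $\Omega(\log\log\Delta/\log\Delta)$ on the heaviest cycle in a digraph with out-weights at least $1$. It also gives a cycle of weight $1-o(1)$ when all edge weights are $o(1/\log\Delta)$.
\end{abstract}

\section{Introduction}

\paragraph{Cycle decompositions}
A connected digraph is \emph{Eulerian} if the in-degree of each vertex equals its out-degree. The edges of such a digraph can always be partitioned into directed cycles, and one would like to use few of them. This directed version of a problem of Haj\'os was studied by Bienia and Meyniel~\cite{BM86}, by Dean~\cite{D86} and by Bollob\'as and Scott~\cite{BS96}.

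\begin{conjecture}[Bollob\'as, Scott \cite{BS96}]\label{conj:BS}
The edges of an $n$-vertex Eulerian digraph can be partitioned into $O(n)$ cycles.
\end{conjecture}

The subject of this paper is the following theorem, which comes within a logarithmic factor of the conjecture.

\begin{theorem}[Knierim, Larcher, Martinsson, Noever \cite{KLMN21}]\label{thm:KLMN}
The edges of an $n$-vertex Eulerian digraph of maximum degree $\Delta\ge2$ can be partitioned into $O(n\log\Delta)$ cycles.
\end{theorem}

The difficulty lies in showing that a digraph with minimum degree at least a large multiple of $\log\Delta$ has a cycle $C$ with $\sum_{v\in C}1/\dout(v)=\Omega(1)$. In~\cite{KLMN21}, a self-avoiding random walk and a tail bound for dependent trials give this with $\log n$ in place of $\log\Delta$. To reach $\log\Delta$, the walk is derandomized using two exponential potentials that depend on its history.

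\paragraph{Finding long cycles}
Huang, Ma, Shapira, Sudakov and Yuster~\cite{HMSSY13} found cycles of length $\Omega(\sqrt{m/n})$ in Eulerian digraphs with $n$ vertices and $m$ edges. Very recently, Bai and Wu obtained the optimal order $m/n$, even in a weighted form.

\begin{theorem}[Bai, Wu \cite{BW26}]\label{thm:BW}
An Eulerian digraph on $n\ge2$ vertices with non-negative edge weights of total $W$ has a cycle of weight $\Omega(W/n)$.
\end{theorem}

Together with the counting argument of~\cite{KLMN21}, this gives a second proof of Theorem~\ref{thm:KLMN}, with the better bound $O(n\log(2m/n))$. That route is long, however. It combines vertex sampling, the averaging over orderings of Mubayi and Verstra\"ete~\cite{MV26}, and a cut estimate that rests on a new matrix inequality.

\paragraph{Finding heavy cycles}
Suppose that the edges leaving each vertex of a digraph have total weight at least $1$. Bondy conjectured that some cycle then has weight at least $1$. Bollob\'as and Scott, and also Spencer, found examples in which every cycle has weight $O(\log\log n/\log n)$ (see~\cite{BS96}). Li and Zhang~\cite{LZ11} proved a lower bound of $1/\log_2 n$, and the second result of~\cite{KLMN21} closed the gap.

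\begin{theorem}[Knierim, Larcher, Martinsson, Noever \cite{KLMN21}]\label{thm:heavy}
A weighted digraph of maximum degree $\Delta\ge3$ in which all out-weights are at least $1$ has a cycle of weight $\Omega(\log\log\Delta/\log\Delta)$.
\end{theorem}

\paragraph{Our results}
We give a short proof of Theorem~\ref{thm:KLMN} in the following explicit form. The only result we use without proof is the symmetric Local Lemma.

\begin{theorem}\label{thm:main}
The edges of an $n$-vertex Eulerian digraph of maximum degree $\Delta\ge1$ can be partitioned into at most $(40\log\Delta+32)\,n$ cycles.
\end{theorem}

Here is the idea. We place the vertices on a circle of length $1$ so that, for some $k=\Theta(\log\Delta)$ and every vertex $v$, each arc of length $4k/\dout(v)$ contains $k$ out-neighbours of $v$. We then walk through the digraph with a convoy of $k$ tokens. When the walk is at $v$, the rearmost token jumps ahead to an unoccupied out-neighbour of $v$, and the walk moves there. As there are only $k-1$ other tokens, a jump of length at most $4k/\dout(v)$ is available. The centre of mass of the convoy therefore advances by at most $4/\dout(v)$, and the factor $k$ has cancelled. No vertex can repeat until the convoy has travelled a constant fraction of the circle, so the first cycle closed by the walk is heavy.

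Two ingredients are borrowed. The inverse-degree weights and the count that turns heavy cycles into a decomposition (Lemma~\ref{lem:count}) are from~\cite{KLMN21}. Alon and Linial~\cite{AL89} used the Local Lemma to choose cyclic labels, and then followed the labels, to find cycles whose length is divisible by a given integer. Their argument corresponds to a single token, which here would give only $O(n\log^2\Delta)$ cycles. The new ingredient is the convoy, which replaces both the analysis of the random walk and the potentials of~\cite{KLMN21}.

A variant of the argument proves Theorem~\ref{thm:heavy}. A mere change of constants shows that Bondy's conjecture is asymptotically true for small weights.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon\in(0,1)$ there is $c>0$ with the following property. A weighted digraph of maximum degree $\Delta\ge2$, with all out-weights at least $1$ and all edge weights at most $c/\log\Delta$, has a cycle of weight at least $1-\varepsilon$.
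\end{theorem}

Complete digraphs with equal weights show that the constant $1$ is best possible.

\paragraph{Structure of this paper}
Section~\ref{sec:prelim} fixes notation and collects three routine lemmas. Section~\ref{sec:leap} contains the token argument and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}. Section~\ref{sec:large}, which is not needed for cycle decompositions, proves Theorem~\ref{thm:heavy}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Digraphs are finite and non-empty, and have no loops or parallel edges. Opposite edges are allowed. Paths and cycles are directed. The \emph{maximum degree} is the largest of all in-degrees $\din(v)$ and out-degrees $\dout(v)$. A digraph is \emph{balanced} if $\din(v)=\dout(v)$ for all $v$. Deleting the edges of a cycle preserves this property, so a balanced digraph is an edge-disjoint union of cycles.

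Edge weights $\w(v,u)$ are non-negative, and $\wmax$ denotes the largest one. The \emph{out-weight} $\wout(v)$ is the total weight of the edges leaving $v$, and $\w(C)$ is the total weight of the edges of $C$.

The first lemma is a version of \cite[Lemma 2.2]{KLMN21}, and we include its proof.

\begin{lemma}\label{lem:count}
Let $G$ be a balanced $n$-vertex digraph of maximum degree $\Delta\ge1$, let $\mu$ be a positive integer and let $\xi>0$. Suppose that every subgraph $H$ whose out-degrees all exceed $\mu$ has a cycle $C$ with $\sum_{v\in C}1/\dout_H(v)\ge\xi$. Then $E(G)$ can be partitioned into at most $n(\mu+\xi^{-1}\log\Delta)$ cycles.
\end{lemma}

\begin{proof}
We delete cycles one at a time, discarding isolated vertices. Each vertex of the deleted cycle pays $1$ if its current out-degree $d$ is at most $\mu$, and $1/(\xi d)$ otherwise. We can always collect at least $1$: take a cycle through a vertex of out-degree at most $\mu$ if there is one, and use the hypothesis if not. A vertex pays at most once for each value of $d$, hence at most $\mu+\xi^{-1}\sum_{d=2}^{\Delta}1/d\le\mu+\xi^{-1}\log\Delta$ in total.
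\end{proof}

\begin{lemma}[Local Lemma \cite{EL75}, see {\cite[Corollary 5.1.2]{AS16}}]\label{lem:LLL}
Consider finitely many events of probability at most $p$, each mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

The last lemma is the usual Chernoff computation, applied to random arcs of a circle.

\begin{lemma}\label{lem:cover}
Let $a>1$, let $k$ be a positive integer, and let $\ell_1,\dots,\ell_d\in[0,1]$ have sum at least $ak$. Choose $\theta_1,\dots,\theta_d\in[0,1)$ uniformly and independently, and say that $i$ \emph{covers} $t\in\R$ if $\theta_i+\Z$ meets $(t,t+\ell_i]$. The probability that some $t$ is covered by fewer than $k$ indices is at most $d\,(ae^{1-a})^k$.
\end{lemma}

\begin{proof}
If $t'$ is the largest point of $\bigcup_j(\theta_j+\Z)$ with $t'\le t$, then every index covering $t'$ also covers $t$. By periodicity it therefore suffices to check the $d$ points $t=\theta_j$. Given $\theta_j$, the indices $i\ne j$ cover it independently, with probabilities $\ell_i$. Let $X$ be the number that do, and put $q_i=1-(1-1/a)\ell_i\ge1/a$. By Markov's inequality,
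\[
\Pr[X\le k-1]\le a^{k-1}\,\E\bigl[a^{-X}\bigr]=a^{k-1}\prod_{i\ne j}q_i\le a^k\prod_{i=1}^d q_i\le a^ke^{-(a-1)k}.\qedhere
\]
\end{proof}

\section{A leapfrog construction}\label{sec:leap}

Theorems~\ref{thm:main} and~\ref{thm:sharp} both follow from the next proposition. For Theorem~\ref{thm:main} alone, the reader may take $a=4$ and $\w(v,u)=1/\dout(v)$ throughout.

\begin{proposition}\label{prop:cycle}
Let $G$ be a weighted digraph of maximum degree at most $\Delta$ with $\wout(v)\ge1$ for all $v$. Let $a>1$ and let $k$ be a positive integer such that
\begin{equation}\label{eq:k}
e\Delta^3(ae^{1-a})^k\le1
\end{equation}
and $ak\,\wmax\le1$. Then $G$ has a cycle $C$ with $\w(C)\ge 1/a-2k\,\wmax$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=4$ and $k=\lceil2\log\Delta\rceil+1$. As $4e^{-3}<e^{-3/2}$, condition~\eqref{eq:k} holds. In a subgraph $H$ whose out-degrees all exceed $16k$, put $\w(v,u)=1/\dout_H(v)$. Proposition~\ref{prop:cycle} gives a cycle of weight at least $1/4-1/8=1/8$. By Lemma~\ref{lem:count}, we need at most $n(16k+8\log\Delta)\le(40\log\Delta+32)n$ cycles.
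\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $a=1+\varepsilon/2$. Since $ae^{1-a}<1$, condition~\eqref{eq:k} holds for some $k\le K\log\Delta$, where $K$ depends only on $\varepsilon$. With $c=\varepsilon/(4K)$ we have $k\,\wmax\le\varepsilon/4$, and Proposition~\ref{prop:cycle} gives a cycle of weight at least $1/a-\varepsilon/2\ge1-\varepsilon$.
\end{proof}

To prove the proposition, it is convenient to unroll the circle.

\begin{definition}
A \emph{placement} of $G$ is an injective map $\theta\colon V(G)\to[0,1)$. The \emph{copies} of a vertex $u$ are the points of $\theta(u)+\Z$.
\end{definition}

\begin{lemma}\label{lem:place}
Under the assumptions of Proposition~\ref{prop:cycle}, there is a placement such that for every vertex $v$ and every $t\in\R$, at least $k$ out-neighbours $u$ of $v$ have a copy in $(t,\,t+ak\,\w(v,u)]$.
\end{lemma}

\begin{proof}
Choose the values $\theta(u)$ uniformly and independently. Almost surely they are distinct. By Lemma~\ref{lem:cover}, the condition fails at a given $v$ with probability at most $\Delta(ae^{1-a})^k$. This event is determined by the positions of the out-neighbours of $v$, and fewer than $\Delta^2$ other vertices share an out-neighbour with $v$. By~\eqref{eq:k}, the Local Lemma applies.
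\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Fix a placement as in Lemma~\ref{lem:place} and put $\rho=ak\,\wmax$. We build a walk $x_0,x_1,\dots$ together with a copy $p_i$ of each $x_i$. Start at any vertex $x_0$, and put $k$ tokens on the point $p_0=\theta(x_0)$.

Suppose the walk is at $x_i$, and let $t$ be the leftmost position of a token. At most $k-1$ points to the right of $t$ are occupied. Hence some out-neighbour $x_{i+1}$ of $x_i$ has an \emph{unoccupied} copy
\[
p_{i+1}\in\bigl(t,\;t+ak\,\w(x_i,x_{i+1})\bigr].
\]
Move one token from $t$ to $p_{i+1}$, and continue the walk from $x_{i+1}$.

Only a leftmost token ever moves, and it moves to the right by at most $\rho$. So $t$ never decreases, and at all times
\begin{enumerate}[label=(\roman*)]
\item\label{it:close} all tokens lie in $[t,t+\rho]$;
\item\label{it:stay} a point to the right of $t$ that was ever occupied is still occupied.
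\end{enumerate}
By~\ref{it:stay}, the points $p_0,p_1,\dots$ are distinct. Let $z_i$ be the mean position of the $k$ tokens after $i$ steps. By~\ref{it:close} and the choice of $p_{i+1}$,
\[
|p_i-z_i|\le\rho\qquad\text{and}\qquad 0\le z_{i+1}-z_i\le a\,\w(x_i,x_{i+1}).
\]

Stop when a vertex first repeats, say $x_j=x_i$ with $i<j$, and let $C$ be the cycle $x_ix_{i+1}\dots x_j$. Then $p_i$ and $p_j$ are distinct copies of the same vertex, so
\[
1\le|p_j-p_i|\le2\rho+(z_j-z_i)\le2ak\,\wmax+a\,\w(C).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Large weights}\label{sec:large}

In Theorem~\ref{thm:heavy}, some edges may be too heavy to correspond to short jumps. A light cycle contains few such edges, so we can afford to traverse them without moving a token.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
As in~\cite{KLMN21}, we first pass to a strong component with no outgoing edge. The out-weights are unchanged, the degrees are at most $\Delta$, and every edge now lies on a cycle. Some edge has weight at least $1/\Delta$, so we may assume that $\Delta$ is large. Write $L=\log\Delta$ and set
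\[
\gamma=\frac{\log L}{48L},\quad \beta=L^{-3/2},\quad \eta=L^{-1/3},\quad k=\lceil2L\rceil,\quad s=\Bigl\lfloor\frac1{4\gamma}\Bigr\rfloor,\quad \rho=16k\beta .
\]
For large $\Delta$ we have
\begin{equation}\label{eq:par}
1+\gamma/\beta<\min\{k,s\}\qquad\text{and}\qquad 2\rho+32\gamma\le\eta<1.
\end{equation}

Suppose for a contradiction that every cycle, and hence every edge, has weight less than $\gamma$. Call an edge \emph{small} if its weight is at most $\beta$, and \emph{large} otherwise. Call a vertex \emph{fine} if its small out-edges have total weight at least $1/2$, and \emph{coarse} otherwise. A coarse vertex $v$ has at least $1/(2\gamma)\ge2s$ large out-edges. Let $U_v$ consist of the heads of $2s$ of them.

We claim that there is a placement with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{it:fine} If $v$ is fine and $t\in\R$, then for at least $2k$ small edges $(v,u)$ the vertex $u$ has a copy in $(t,\,t+16k\,\w(v,u)]$.
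\item\label{it:coarse} If $v$ is coarse, then no interval of length $\eta$ contains copies of more than $s$ vertices of $U_v$.
\end{enumerate}
Choose the placement at random. By Lemma~\ref{lem:cover}, with $a=4$ and with $2k$ in place of $k$, property~\ref{it:fine} fails at $v$ with probability at most $\Delta e^{-3k}\le\Delta^{-5}$. If~\ref{it:coarse} fails at $v$, then for some $u\in U_v$ there are $s$ other vertices of $U_v$ with a copy in $[\theta(u),\theta(u)+\eta]$. This has probability at most $2s\,4^s\eta^s=\Delta^{-4+o(1)}$. The Local Lemma now applies as in Lemma~\ref{lem:place}.

We grow a path from an arbitrary vertex $x_0$, starting with $k$ tokens on $\theta(x_0)$. Let $v$ be the current end of the path and $t$ the leftmost position of a token. If $v$ is fine, the \emph{candidates} are the vertices $u$ given by~\ref{it:fine}, and stepping to one moves a token from $t$ to the copy specified there. If $v$ is coarse, the candidates are the vertices of $U_v$, and no token moves. Properties~\ref{it:close} and~\ref{it:stay} from Section~\ref{sec:leap} hold for the same reason as before. We show that some candidate always lies off the path. The path can then be extended forever, which is absurd.

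Let $Q$ be the final segment of the path that starts at the earliest out-neighbour of $v$, or the single vertex $v$ if the path contains no out-neighbour of $v$. Then $Q$ contains every candidate on the path, and $\w(Q)<\gamma$. \emph{Mark} the heads of the small edges of $Q$. As $Q$ has at most $\gamma/\beta$ large edges, at most $1+\gamma/\beta$ of its vertices are unmarked. By~\eqref{eq:par}, it suffices to find $\min\{k,s\}$ unmarked candidates.

Let $J$ be the closed interval of length $\eta$ centred at the current mean position of the tokens. The mean moved by at most $16\gamma$ while $Q$ was traversed. By~\ref{it:close} and~\eqref{eq:par}, the interval $J$ therefore contains $[t,t+\rho]$ and every point on which a token landed during that time. In particular, each marked vertex has a copy in $J$ that has been occupied.

If $v$ is coarse, then by~\ref{it:coarse} at least $s$ candidates are unmarked. If $v$ is fine, then each candidate has a copy in $(t,t+\rho]$, and this is its only copy in $J$ because $\eta<1$. For a marked candidate this copy is still occupied, by~\ref{it:stay}. Hence at most $k-1$ candidates are marked, and more than $k$ are unmarked.
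\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{thm:main} keeps the random choice apart from the walk. All that is asked of the placement is one condition on each out-neighbourhood, so the Local Lemma gives $\log\Delta$ rather than $\log n$ directly. The walk then needs only the pigeonhole principle.

The argument does not improve the order of the bound in Theorem~\ref{thm:KLMN}. Even with Theorem~\ref{thm:BW} in place of Proposition~\ref{prop:cycle}, the harmonic sum in Lemma~\ref{lem:count} costs a logarithmic factor, so Conjecture~\ref{conj:BS} calls for a different way of counting.

For heavy cycles, the examples in~\cite{BS96} show that Theorem~\ref{thm:sharp} needs some bound on the edge weights. Our proof requires $c$ to be of order $\varepsilon^3$, and we do not know whether order $\varepsilon$ suffices.

\begin{question}
Is there a constant $K$ such that every weighted digraph of maximum degree $\Delta\ge2$ with all out-weights at least $1$ has a cycle of weight at least $1-K\,\wmax\log\Delta$?
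\end{question}

\end{document}
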